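\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mb}[1]{\mathbb{#1}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\QT}{\operatorname{QType}}

\begin{document}
\title[Convex hulls and real bitangents]{Convex hulls and the signed count of real bitangents to plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson and Vogt attached a sign to each real bitangent of a real smooth plane quartic, relative to an auxiliary line. They conjectured that these signs always add up to 0, 2, 4, 6, or 8. This was proved by Kummer and McKean, and again by Blomme. We give a short proof by counting the points where the auxiliary line crosses the boundaries of the convex hulls of the quartic in different affine charts.
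\end{abstract}

\maketitle

\section{Introduction}
In this note, we give a short proof of Kummer and McKean's bound on the signed count of real bitangents~\cite{KM24}. Let $Q$ be a real smooth plane quartic, and let $L$ be a real line that is \emph{admissible}, meaning that it contains no contact point of a real bitangent. Larson and Vogt~\cite{LV21} assign a sign $\QT_L(B)$ to each real bitangent $B$ and study the sum
\[s_L(Q):=\sum_{B\text{ real bitangent}}\QT_L(B).\]
They show that it equals 4 when $L$ misses $Q(\mb{R})$~\cite[Theorem~1]{LV21} and that it is always even and non-negative~\cite[Proposition~4.3]{LV21}, and they conjecture that it never exceeds~8. Kummer and McKean prove this by analyzing the four bitangents that join each pair of ovals, relying on the topological classification of real quartics and on counts of real theta characteristics. Blomme obtains a second proof from a formula for generic curves of any degree~\cite[Theorem~4.1]{Blo24}. He extends a theorem of Fabricius-Bjerre by following a moving half-tangent past flexes, bitangents, and two kinds of events at infinity, and he then eliminates the flexes with Klein's formula.

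We replace these arguments with one double count. It applies directly to every smooth quartic, and it gives the upper bound, the lower bound, and the parity together. Call a point of $Q(\mb{R})$ \emph{exposed} if its tangent line contains no other point of $Q(\mb{R})$.

\begin{thm}\label{main theorem}
If $Q\subset\mb{P}^2$ is a real smooth plane quartic and $L$ is an admissible line, then $s_L(Q)\in\{0,2,4,6,8\}$. Moreover, if $L$ is transverse to $Q$ and meets $Q(\mb{R})$, then $s_L(Q)$ is twice the number of exposed points on $L$.
\end{thm}

The idea is to take the convex hull of $Q(\mb{R})$ in every affine chart that contains it. A line that crosses $Q(\mb{R})$ meets the boundary of each hull twice, and each of these intersections is either an exposed point or accounts for a bitangent of sign $-1$. Beyond textbook facts, we use only the value $s_L(Q)=4$ for lines missing $Q(\mb{R})$, which is also an input to~\cite{KM24}. For completeness, we reprove it in Appendix~\ref{sec:appendix}.

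The hulls themselves are not new. They are dual to the components of the avoidance locus of~\cite[\S5]{KKPSS19}, and Kummer sums over their edges to bound the number of bitangents with real contact points~\cite[\S4]{Kum19}. For generic $Q$ and $L$, the formula in Theorem~\ref{main theorem} is equivalent to the quartic case of Blomme's. Our contribution is the proof by intersecting $L$ with all of the hulls.

\section{Some facts about convex hulls}
This section describes the convex hulls of $X:=Q(\mb{R})$ and their boundaries. We assume that $X$ is nonempty, so it is a finite disjoint union of circles that meets each line in finitely many points. All lines and linear forms are real.

A line \emph{supports} a compact convex set $K\subset\mb{R}^2$ if it meets $K$ and has $K$ on one side. We use two standard facts about such a set with nonempty interior. Every point of $\partial K$ lies on a supporting line. A line that meets $K$ without supporting it passes through the interior, and hence meets $\partial K$ in exactly two points.

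\begin{defn}
For a line $M$ disjoint from $X$, let $K_M$ be the convex hull of $X$ in the affine plane $(\mb{P}^2\setminus M)(\mb{R})$. A \emph{hull} is a subset of $\mb{P}^2(\mb{R})$ of the form $K_M$ (see Figure~\ref{fig:hulls}).
\end{defn}

Each hull is compact with nonempty interior. If $M=\mb{V}(\mu)$, then the affine functions on $(\mb{P}^2\setminus M)(\mb{R})$ are the quotients $\tau/\mu$ with $\tau$ a linear form. Thus $\mb{V}(\tau)$ supports $K_M$ exactly when $\tau/\mu$ has a zero on $X$ but does not take both signs on $X$.

\begin{lem}\label{lem:same hull}
Let $M=\mb{V}(\mu)$ and $M'=\mb{V}(\mu')$ be disjoint from $X$. Then $K_M=K_{M'}$ if and only if $\mu'/\mu$ has constant sign on $X$.
\end{lem}

\begin{proof}
If $K_M=K_{M'}$, then $\mu'/\mu$ has no zero or pole on this connected set. Conversely, if $\mu'/\mu$ has constant sign on $X$, then it has constant sign on $K_M$. The segments in $K_M$ therefore avoid $M'$, so $K_M$ is also convex in the complement of $M'$. Hence $K_{M'}\subset K_M$, and equality follows by symmetry.
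\end{proof}

In particular, the supporting lines of a hull do not depend on the choice of $M$. Since $X$ has finitely many components, the lemma also shows that there are finitely many hulls.

We say that a line \emph{touches} $X$ if it meets $X$ and all of its real intersections with $Q$ have even multiplicity. Non-real intersections come in conjugate pairs, so by B\'ezout's theorem the touching lines are precisely
\begin{enumerate}[(i)]
\item the tangent lines at exposed points, and
\item the bitangents with two distinct real contact points, which we call \emph{split}.
\end{enumerate}

\begin{lem}\label{lem:unique hull}
Every supporting line of a hull touches $X$. Every line that touches $X$ supports exactly one hull.
\end{lem}

\begin{proof}
If $T=\mb{V}(\tau)$ supports $K_M$, then $\tau/\mu$ has zeros on $X$ and does not change sign there, so these zeros have even order. Thus $T$ touches $X$. If $T$ also supports $K_{M'}$, then $\mu'/\mu=(\tau/\mu)/(\tau/\mu')$ has constant sign on $X\setminus T$, and hence on $X$. So $K_M=K_{M'}$ by Lemma~\ref{lem:same hull}.

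Now suppose that $T=\mb{V}(\tau)$ touches $X$, and let $\tilde X$ be the preimage of $X$ in the unit sphere of $\mb{R}^3$. The form $\tau$ does not change sign along any component of $\tilde X$. Thus $\tilde X=H\sqcup(-H)$, where $H$ is the union of the components on which $\tau\geq0$. There are at most two zeros of $\tau$ on $H$, and they are not antipodal, so some linear form $\nu$ is positive at each of them. As $H$ is compact, $\mu:=\tau+\epsilon\nu$ is positive on $H$ for small $\epsilon>0$. Then $M=\mb{V}(\mu)$ misses $X$ and $\tau/\mu\geq0$ on $X$, so $T$ supports $K_M$.
\end{proof}

The \emph{face} of a touching line $T$ is $F_T:=T\cap K_M$, where $K_M$ is the hull that $T$ supports. It is the convex hull of $T\cap X$ in $(\mb{P}^2\setminus M)(\mb{R})$. So $F_T$ is the exposed point in case~(i), and it is a segment joining the two contact points in case~(ii).

\begin{lem}\label{lem:faces}
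The boundary of a hull $K$ is the disjoint union of the faces of its supporting lines.
\end{lem}

\begin{proof}
These faces lie in $\partial K$, and each $p\in\partial K$ lies on some supporting line $T$. We must show that $T$ is unique. If $p\in X$, then $T$ is the tangent line at $p$, because $T$ touches $X$. Otherwise $p$ is an inner point of the segment $F_T$, and every supporting line through $p$ contains this segment.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.75]
\fill[blue!10] (-2,1) arc (90:270:1) -- (2,-1) arc (-90:90:1) -- cycle;
\draw[very thick,blue] (-2,1) -- (2,1) (-2,-1) -- (2,-1);
\draw[very thick] (-2,0) circle (1) (2,0) circle (1);
\draw (2.5,-2.3) -- (2.5,2.3) node[above] {$L$};
\fill (2.5,.866) circle (4pt) (2.5,-.866) circle (4pt);
\begin{scope}[xshift=9cm]
  \foreach \s in {1,-1}{
    \begin{scope}[xscale=\s]
      \fill[red!10] (4,2.309) -- (1.5,.866) arc (120:240:1) -- (4,-2.309) -- cycle;
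      \draw[very thick,red] (4,2.309) -- (1.5,.866) (4,-2.309) -- (1.5,-.866);
      \draw[very thick] (2,0) circle (1);
    \end{scope}}
  \draw[dashed] (0,-2.3) -- (0,2.3) node[above] {$M$};
  \draw (2.5,-2.3) -- (2.5,2.3) node[above] {$L$};
  \fill[red] (2.5,1.443) circle (4pt) (2.5,-1.443) circle (4pt);
\end{scope}
\end{tikzpicture}
\caption{The two hulls of a pair of ovals. The line $L$ meets the first boundary in exposed points and the second in faces of split bitangents.}
\label{fig:hulls}
\end{figure}

\section{Proving the bound}
We first recall the sign of a bitangent from \cite[Definition~1.2]{LV21}.

\begin{defn}\label{def:qtype}
Let $L$ be admissible, and let $B$ be a real bitangent with $Q\cap B=2z_1+2z_2$. Choose real affine coordinates $x,y$ on $\mb{P}^2\setminus L$ with $B=\{y=0\}$, and let $f(x,y)$ be a real equation of $Q$. Then
\[\QT_L(B):=\operatorname{sign}\big(\partial_yf(z_1)\cdot\partial_yf(z_2)\big).\]
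\end{defn}

Both factors are nonzero because $Q$ is smooth and $\partial_xf(z_i)=0$. If $B$ is not split, then $z_2=\overline{z_1}$ and the sign is $+1$. The sign of a split bitangent can be read off from its face. This is a variant of Larson and Vogt's rule for changing the line at infinity~\cite[\S4]{LV21}.

\begin{lem}\label{lem:sign}
Let $L$ be admissible and let $B$ be a split bitangent. Then $\QT_L(B)=-1$ if and only if $L$ meets $F_B$.
\end{lem}

\begin{proof}
In the coordinates of Definition~\ref{def:qtype}, let $z_i=(x_i,0)$. After scaling $f$, we have
\[f=y\,g(x,y)-(x-x_1)^2(x-x_2)^2\]
for a polynomial $g$ with $g(z_i)=\partial_yf(z_i)$. Hence $y$ has the sign of $\partial_yf(z_i)$ on a punctured neighborhood of $z_i$ in $X$.

Write $y=\beta/\lambda$, where $B=\mb{V}(\beta)$ and $L=\mb{V}(\lambda)$. Let $K_M$ be the hull that $B$ supports, and write $M=\mb{V}(\mu)$ with $\beta/\mu\geq0$ on $X$. Then $y$ and $\lambda/\mu$ have the same sign on $X\setminus(B\cup L)$. So $\QT_L(B)=-1$ exactly when the affine function $\lambda/\mu$ has opposite signs at the endpoints $z_1,z_2$ of $F_B$.
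\end{proof}

We now come to the double count. Let $N$ be the number of real bitangents, let $h$ be the number of hulls, and let $e_L$ be the number of exposed points on $L$.

\begin{lem}\label{lem:count}
Assume that $X\neq\emptyset$. If $L$ is admissible and transverse to $Q$, then
\[s_L(Q)=N-4h+\begin{cases}2e_L&\text{if }L\cap X\neq\emptyset,\\ 4&\text{if }L\cap X=\emptyset.\end{cases}\]
\end{lem}

\begin{proof}
Let $n_L$ be the number of real bitangents of sign $-1$, so that $s_L(Q)=N-2n_L$. Being transverse, $L$ does not touch $X$. It therefore supports no hull and meets each face at most once. Lemmas~\ref{lem:unique hull}, \ref{lem:faces}, and~\ref{lem:sign} give
\begin{equation}\label{eq:double count}
\sum_{K\text{ hull}}|L\cap\partial K|=\sum_{T\text{ touching}}|L\cap F_T|=e_L+n_L.
\end{equation}
Each hull that $L$ meets contributes 2 to the left-hand side. If $L$ meets $X$, then it meets every hull, so $n_L=2h-e_L$. If $L=\mb{V}(\lambda)$ misses $X$, then it misses $K_M$ exactly when $\lambda/\mu$ has constant sign on $X$, that is, when $K_M=K_L$ (Lemma~\ref{lem:same hull}). In this case $e_L=0$ and $n_L=2h-2$.
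\end{proof}

The term $N-4h$ does not depend on $L$, so we can find it from a single line. For this we use the following result, which holds whether or not $X$ is empty.

\begin{thm}[{\cite[Theorem~1]{LV21}}]\label{thm:compact}
If $L$ is admissible and $L\cap X=\emptyset$, then $s_L(Q)=4$.
\end{thm}

As a consequence, we recover an identity that is known from the theory of real theta characteristics \cite{Kum19} (see also \cite{MPS23}).

\begin{cor}\label{cor:four per hull}
If $X\neq\emptyset$, then $N=4h$.
\end{cor}

\begin{proof}
A real bitangent either misses or touches $X$, and in both cases it gives rise to a hull. So $h=0$ would force $N=0$. If $h>0$, then the lines missing $X$ form a nonempty open set. A general line in this set is admissible and transverse to $Q$, so Lemma~\ref{lem:count} and Theorem~\ref{thm:compact} give $4=N-4h+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
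By Theorem~\ref{thm:compact}, we may assume that $X\neq\emptyset$. Admissible lines form an open set and avoid the endpoints of the segments $F_B$, so Lemma~\ref{lem:sign} shows that a small perturbation of $L$ does not change $s_L(Q)$. We may thus assume that $L$ is transverse to $Q$. If $L$ misses $X$, then $s_L(Q)=4$. Otherwise $s_L(Q)=2e_L$ by Lemma~\ref{lem:count} and Corollary~\ref{cor:four per hull}, and $0\leq e_L\leq|L\cap X|\leq4$ by B\'ezout's theorem.
\end{proof}

\appendix
\section{Lines that miss the real locus}\label{sec:appendix}
Larson and Vogt prove Theorem~\ref{thm:compact} by identifying $\QT$ with a local index of a section of a rank 4 bundle and then deforming the quartic. We follow their strategy, but completing the square lets us work with a winding number instead.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $f$ be an equation of $Q$ on $\mb{R}^2=(\mb{P}^2\setminus L)(\mb{R})$. Since $L$ misses $X$, we may assume that the degree 4 part $f_4$ is positive definite. It is not a square, because an admissible line is not a bitangent.

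For $(c,\theta)\in\mb{R}\times(\mb{R}/2\pi\mb{Z})$, put $\mathbf{e}=(\cos\theta,\sin\theta)$ and $\mathbf{n}=(-\sin\theta,\cos\theta)$. The maps $t\mapsto t\mathbf{e}+c\mathbf{n}$ parametrize each line in $\mb{R}^2$ exactly twice. There is a unique way to write
\begin{equation}\label{eq:square}
P(t):=f(t\mathbf{e}+c\mathbf{n})=g(t)^2+u+vt
\end{equation}
with $u,v\in\mb{R}$ and $g\in\mb{R}[t]$ quadratic with positive leading coefficient, and $g,u,v$ depend smoothly on $P$. Set $\Phi_f(c,\theta):=u+iv$. This map vanishes exactly at the real bitangents.

Let $D(t)$ be the derivative of $f$ in the direction $\mathbf{n}$ at $t\mathbf{e}+c\mathbf{n}$. Then $\partial_cP=D$ and $\partial_\theta P=tD-cP'$. At a zero of $\Phi_f$ we have $P'=2gg'$, so differentiating \eqref{eq:square} gives
\[\partial_cu+t\,\partial_cv\equiv D,\qquad\partial_\theta u+t\,\partial_\theta v\equiv tD\pmod{g}.\]
The Jacobian matrix of $\Phi_f$ is thus the matrix of multiplication by $D$ on $\mb{R}[t]/(g)$ in the basis $1,t$. Its determinant is $D(t_1)D(t_2)$, where $t_1,t_2$ are the roots of $g$, and the sign of this number is the $\QT$ of the bitangent.

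Let $w(c)$ be the winding number of $\theta\mapsto\Phi_f(c,\theta)$ about 0. Summing the local indices gives $2s_L(Q)=w(R)-w(-R)$ for large $R$. Replacing $t$ by $-t$ shows that $\Phi_f(-c,\theta+\pi)=\overline{\Phi_f(c,\theta)}$, so $w(-R)=-w(R)$ and $s_L(Q)=w(R)$.

As $R\to\infty$, the polynomial $R^{-4}f(Rt\mathbf{e}+R\mathbf{n})$ tends to $f_4(t\mathbf{e}+\mathbf{n})$. Hence the rescaled loop $R^{-4}u(R,\theta)+iR^{-3}v(R,\theta)$ tends uniformly to $\Phi_{f_4}(1,\theta)$. This last loop avoids 0 because $f_4$ is not a square, so its winding number is $s_L(Q)$.

The positive definite binary quartics that are not squares are the forms $a|x-\omega_1y|^2|x-\omega_2y|^2$, with $a>0$ and $\omega_1\neq\omega_2$ in the upper half-plane. They form a connected set, so we may compute the winding number for any one of them. Take $f_4=(x^2+y^2)^2+2\epsilon\operatorname{Re}\big((x+iy)^4\big)$ with $\epsilon>0$ small. Then
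\[f_4(t\mathbf{e}+\mathbf{n})=(t^2+1)^2+\epsilon(t+i)^4e^{4i\theta}+\epsilon(t-i)^4e^{-4i\theta},\]
so $g=t^2+1+O(\epsilon)$. Setting $t=i$ in \eqref{eq:square} yields $\Phi_{f_4}(1,\theta)=16\epsilon e^{4i\theta}+O(\epsilon^2)$. This loop avoids 0, so $f_4$ is indeed not a square, and its winding number is 4.
\end{proof}

\end{document}
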